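\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[text={5.5in,9in},centering,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\HFc{HF_{\mathrm{conn}}}

\title[ASL Graphs, Balanced Vectors and Connected HF Homology]{Almost Simple Linear Graphs, Balanced Vectors and Connected Heegaard Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karakurt and \c{S}avk that determines the monotone subroots and the connected Heegaard Floer homologies of $\Sigma(2n+1,3n+2,6n+1)$ and $\Sigma(2n+1,3n+1,6n+5)$. We slice the plumbing lattice along an end vertex instead of the central vertex. The graded root of any almost simple linear graph is then described by a difference of two squares, and both families are handled by one computation modulo $3$.
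\end{abstract}
\maketitle

\section{Introduction}

Dai, Hom, Stoffregen, and Truong proved that the Brieskorn spheres $X_n=\Sigma(2n+1,4n+1,4n+3)$, $n\geq1$, span a $\Z^\infty$ summand of the homology cobordism group $\Theta^3_\Z$ \cite{DHST23}. For a Brieskorn sphere, their invariants depend only on a small part of N\'emethi's graded root \cite{Nem05}, the \emph{monotone subroot} of Dai and Manolescu \cite{DM19}. The same holds for the \emph{connected Heegaard Floer homology} of Hendricks, Hom, and Lidman \cite{HHL21}.

Karakurt and \c{S}avk found the monotone subroots of two further families. The purpose of this article is to give a simpler proof of their result. We write $\F=\Z/2\Z$, and $\F_{(a)}(\ell)$ for the module $\F[U]/U^\ell$ with generator in grading $a$.

\begin{theorem}[Theorem~1.2, \cite{KS22}]
\label{main}
For $n\geq1$, let
\[
Y_n=\Sigma(2n+1,3n+2,6n+1)\quad\text{and}\quad Z_n=\Sigma(2n+1,3n+1,6n+5).
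\]
The monotone subroots and the connected Heegaard Floer homologies of these manifolds are the ones listed in Table~\ref{tab:main}.
\end{theorem}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & monotone subroot & $\HFc$ \\ \hline
$Y_n$, $n$ odd & $M(2n,0)$ & $\F_{(2n-2)}(n)$ \\ \hline
$Y_n$, $n$ even & $M(2n,0;n,n)$ & $\F_{(2n-2)}(n)\oplus\F_{(n-2)}(n/2)$ \\ \hline
$Z_n$, $n$ even & $M(2n,0)$ & $\F_{(2n-2)}(n)$ \\ \hline
$Z_n$, $n\geq3$ odd & $M(2n,0;n+1,n+1)$ & $\F_{(2n-2)}(n)\oplus\F_{(n-1)}((n+1)/2)$ \\ \hline
$Z_1$ & $M(2,2)$ & $0$ \\ \hline
\end{tabular}
\vskip\baselineskip
\caption{As in \cite[Table~1]{KS22}, $\HFc$ is graded as a submodule of $HF^-$. Add $1$ to each subscript for the convention of \cite{HHL21}.}
\label{tab:main}
\end{table}

\begin{remark}
Table~\ref{tab:main} corrects the entry for $Z_n$ with $n$ odd in the arXiv version of \cite{KS22} in two respects. First, the second subscript is printed there as $n+1$, whereas the root $M(2n,0;n+1,n+1)$ found there gives $n-1$. Second, for $n=1$ this root is not monotone. It reduces to $M(2,2)$, so $\HFc(Z_1)$ vanishes.
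\end{remark}

The proof in \cite{KS22}, which is the only one we know, works at the central vertex of the plumbing graph. It takes the classes realizing the $d$-invariant from the analysis of good full paths in \cite{KS20} and locates them in the Laufer sequence. Following \cite{CK14}, it then lists the elements of a numerical semigroup between these positions, sorts them into packed sequences, and interlaces these with their reflections. The last steps are carried out separately for each family.

We work at a different vertex. All three families consist of spheres $\Sigma(p,q,r)$ with $pq+pr-qr=1$. The plumbing graph of such a sphere is a chain of $(-2)$-vertices with one extra vertex $v_0$. Once the coefficient $k$ of $v_0$ is fixed, it only remains to minimize a sum of $N=q+r$ squares of integers with a given total, and this is done by making the integers as equal as possible. As a result, the whole graded root, with its absolute grading and its involution, is described by the function
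\begin{equation}
\label{eq:w}
w(k)=\frac{\|kq-N/2\|^2-(k-c)^2}{N},\qquad c=\frac{(p-2)N}{2},
\end{equation}
where $\|\cdot\|$ is the distance to $N\Z$; see Proposition~\ref{root}. For $Y_n$ and $Z_n$ we have $q=N/3\pm1$. Hence, near $c$, the quadratic terms cancel and $w$ is linear on each residue class modulo $3$. The monotone subroot is then read off from the values of $w$. Full paths, Laufer sequences and semigroups do not appear, and the $d$-invariant comes out of the computation instead of being an input. The only Floer theoretic inputs to Theorem~\ref{main} are the general Theorems~\ref{lattice} and~\ref{conn}, which are also used in \cite{KS22}.

Reducing the lattice to one coordinate is N\'emethi's idea \cite{Nem05}, developed further by L\'aszl\'o and N\'emethi \cite{LN15}, and their theory is not restricted to the central vertex. In our situation the reduction has a direct proof of a few lines, which we give. The minimizers that occur are the classical shortest vectors in the cosets of the root lattice $A_{N-1}$ in its dual \cite[Chapter~4]{CS99}. The closest precedent of \eqref{eq:w} is the formula of \cite{KS20}, refined by Suzuki \cite{Suz23}, which expresses the $d$-invariant of these spheres as the maximum of a quadratic polynomial in two variables.

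For completeness, we also deduce the main application of Theorem~\ref{main}, following \cite{KS22}. Further applications can be found in the work of Lee and \c{S}avk \cite{LS25}.

\begin{theorem}[Theorem~1.3, \cite{KS22}]
\label{cobordism}
Each of the families $\{Y_n\}_{n=1}^\infty$ and $\{Z_n\}_{n=1}^\infty$ is a basis of a $\Z^\infty$ summand of $\Theta^3_\Z$. Apart from $X_1=Y_1$, no two of the manifolds $X_n$, $Y_n$, $Z_n$, $n\geq1$, are homology cobordant.
\end{theorem}

\subsection*{Organization}
Sections~\ref{sec:roots} and~\ref{sec:floer} fix the notation and state the results that we quote. In Section~\ref{sec:proof} we establish \eqref{eq:w}, evaluate it on the three families, and prove Theorems~\ref{main} and~\ref{cobordism}.

\section{Plumbings and Graded Roots}
\label{sec:roots}

\subsection{ASL Graphs}
Let $1<p<q<r$ be integers with $pq+pr-qr=1$, and put $N=q+r$ and $c=(p-2)N/2$. The relation between $p$, $q$ and $r$ can be rewritten as
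\begin{equation}
\label{eq:pqr}
(q-p)N=q^2-1.
\end{equation}
The \emph{almost simple linear} (ASL) graph \cite{KS20} consists of a chain $v_1,\dots,v_{N-1}$ of vertices of weight $-2$ and a vertex $v_0$ of weight $-p$ joined to $v_q$. Since
\[
-2+\frac1p+\frac{q-1}{q}+\frac{r-1}{r}=-\frac1{pqr},
\]
this is the negative definite unimodular plumbing graph of $Y=\Sigma(p,q,r)$. We orient $Y$ as the boundary of the plumbing.

Let $L$ be the intersection lattice, with basis $v_0,\dots,v_{N-1}$. The \emph{canonical class} $K\in L$ is defined by $K\cdot v_0=p-2$ and $K\cdot v_i=0$ for $i\geq1$. The chain has determinant $\pm N$, so by Cramer's rule the diagonal entry at $v_0$ of the inverse intersection matrix is $-N$. Therefore
\begin{equation}
\label{eq:K}
\text{the coefficient of $v_0$ in $K$ is $-2c$,}\qquad K^2=-(p-2)^2N=-4c^2/N.
\end{equation}

\subsection{Graded Roots}
We use the definition by level sets; see \cite{Nem05} and \cite[Section~2.3]{DM19}. For $x\in L$, set
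\[
g(x)=\frac{(K+2x)^2+N}{4}.
\]
This is an even integer, because the square of a characteristic vector of $L$ is congruent to the signature $-N$ modulo $8$. In terms of the usual function $\chi_K$, we have $g=(K^2+N)/4-2\chi_K$.

Regard $L$ as a graph in which $x$ is adjacent to each $x\pm v_i$. For $h\in2\Z$, let $S_h$ be the finite subgraph induced on $\{x: g(x)\geq h\}$. The \emph{graded root} $R$ is the tree whose vertices of degree $h$ are the connected components of $S_h$, each joined by an edge to the component of $S_{h-2}$ containing it. The map $x\mapsto-K-x$ preserves $g$ and induces an involution $J$ of $R$.

The $\F[U]$-module $\mathbb H^-(R)$ has the vertices of $R$ as an $\F$-basis. A vertex of degree $h$ is placed in grading $h-2$, and $U$ sends it to its neighbor of degree $h-2$.

\subsection{Monotone Graded Subroots}
\label{sec:monotone}
The $J$-invariant vertices of $R$ form the \emph{stem}. It has one vertex in each even degree $b$ up to some largest degree $b_{\max}$. Let $H(b)$ be the largest degree of a vertex contained in the stem vertex of degree $b$, that is, the maximum of $g$ on this component of $S_b$.

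The algorithm of \cite[Section~6]{DM19} walks down the stem and keeps a pair of branches whenever they reach higher than everything seen before. Its output is as follows. Let $b_1<\dots<b_\ell$ consist of $b_{\max}$ and of all $b<b_{\max}$ with $H(b)>H(b+2)$, and put $h_i=H(b_i)$. The \emph{monotone subroot}
\[
M=M(h_1,b_1;\dots;h_\ell,b_\ell)
\]
is the stem together with, for each $i$ with $h_i>b_i$, two paths exchanged by $J$ that leave the stem in degree $b_i$ and end in degree $h_i$; see Figure~\ref{fig:roots}. The module $\mathbb H^-(M)$ is defined in the same way as $\mathbb H^-(R)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,5}{
  \draw (\x-1.2,2)--(\x,0)--(\x+1.2,2);
  \draw (\x,0)--(\x,-0.5);
  \draw[dotted,thick] (\x,-0.5)--(\x,-1);
  \fill (\x-1.2,2) circle (2pt);
  \fill (\x+1.2,2) circle (2pt);
  \fill (\x,0) circle (2pt);
}
\draw (5,0)--(5,1.1);
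\fill (5,1.1) circle (2pt);
\node at (2.5,2) {$2n$};
\node at (2.5,1.1) {$2m$};
\node at (2.5,0) {$0$};
\end{tikzpicture}
\caption{The roots $M(2n,0)$ and $M(2n,0;2m,2m)$ for $0<m<n$.}
\label{fig:roots}
\end{figure}

\section{Heegaard Floer Homology and Homology Cobordism}
\label{sec:floer}

In this section $Y$, $R$ and $M$ are as in Section~\ref{sec:roots}.

\subsection{Connected Heegaard Floer Homology}
The next two theorems hold for all almost rational plumbed homology spheres.

\begin{theorem}[\cite{OS03}, \cite{Nem05}; Sections~2.3 and~3, \cite{DM19}]
\label{lattice}
There is an isomorphism of graded $\F[U]$-modules $HF^-(Y)\cong\mathbb H^-(R)$ under which conjugation corresponds to $J$. In particular, $d(Y)=\max g=h_1$.
\end{theorem}

\begin{theorem}[Theorem~1.16, \cite{HHL21}]
\label{conn}
The module $\HFc(Y)$ is isomorphic to the $U$-torsion submodule of $\mathbb H^-(M)$, with gradings raised by $1$.
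\end{theorem}

As in Table~\ref{tab:main}, we omit this shift by $1$ from now on.

\subsection{Homology Cobordism Group}
The following results are needed only for Theorem~\ref{cobordism}. The first combines the homomorphisms of Dai, Hom, Stoffregen, and Truong with the decomposition of monotone roots due to Dai and Stoffregen.

\begin{theorem}[\cite{DHST23}; Theorem~4.2, \cite{DS19}]
\label{homs}
There is a homomorphism $(f_1,f_2,\dots)\colon\Theta^3_\Z\to\bigoplus_{k\geq1}\Z$ such that, if $Y$ has monotone subroot $M(h_1,b_1;\dots;h_\ell,b_\ell)$, then
\[
f_k(Y)=\#\{i\leq\ell: h_i-b_i=2k\}-\#\{i<\ell: h_{i+1}-b_i=2k\}.
\]
\end{theorem}

The central weight of an ASL graph is $-2$, so the Fintushel--Stern $R$-invariant of its boundary equals $1$ by \cite{NZ85}. Furuta's theorem therefore applies in the following form.

\begin{theorem}[Section~2, \cite{F90}]
\label{furuta}
Two Brieskorn spheres that bound ASL graphs and have different products $pqr$ are not homology cobordant.
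\end{theorem}

\section{Balanced Vectors, Monotone Roots and Connected Heegaard Floer Homology}
\label{sec:proof}

\subsection{Balanced Vectors}
Let $L_k\subset L$ be the set of elements in which $v_0$ has coefficient $k$. Given $x=kv_0+\sum_{i=1}^{N-1}a_iv_i$, put $a_0=a_N=0$ and define $y\in\Z^N$ by
\[
y_i=\begin{cases}
a_{i-1}-a_i+k, & 1\leq i\leq q,\\
a_{i-1}-a_i, & q<i\leq N.
\end{cases}
\]
This identifies $L_k$ with $\{y\in\Z^N:\sum y_i=kq\}$. In these coordinates,
\begin{itemize}
\item adding $v_i$, for $i\geq1$, moves one unit from $y_i$ to $y_{i+1}$;
\item adding $v_0$ raises each of $y_1,\dots,y_q$ by $1$.
\end{itemize}
Expanding the squares gives
\[
\sum y_i^2=\sum(a_{i-1}-a_i)^2-2ka_q+qk^2=-x^2+(q-p)k^2.
\]
Substitute this into $g(x)=(K^2+N)/4+(p-2)k+x^2$. By \eqref{eq:pqr} and \eqref{eq:K}, we obtain
\begin{equation}
\label{eq:g}
g(x)=\frac N4-\frac{(k-c)^2}{N}-\Bigl(\sum y_i^2-\frac{(kq)^2}{N}\Bigr).
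\end{equation}

Call $y$ \emph{balanced} if any two of its entries differ by at most $1$. Write $kq=eN+\rho$ with $0\leq\rho<N$. The balanced vectors of $L_k$ are those with $\rho$ entries equal to $e+1$ and $N-\rho$ entries equal to $e$. For them, the last bracket in \eqref{eq:g} equals $\rho(N-\rho)/N$. Since $N^2/4-\rho(N-\rho)=(\rho-N/2)^2=\|kq-N/2\|^2$, \emph{the value of $g$ on a balanced vector of $L_k$ is the number $w(k)$ in \eqref{eq:w}}. In particular, $w(k)$ is an even integer.

\begin{proposition}
\label{root}
For each even $h$, taking the coefficient of $v_0$ gives a bijection from the components of $S_h$ to the maximal intervals of integers on which $w\geq h$. These bijections respect inclusions, and $J$ corresponds to the reflection $k\mapsto2c-k$.
\end{proposition}

\begin{proof}
We first work inside one $L_k$. Two neighboring entries $\alpha>\beta$ of $y$ can be exchanged along the path $(\alpha-u,\beta+u)$, $0\leq u\leq\alpha-\beta$. By \eqref{eq:g}, the value of $g$ at step $u$ exceeds its initial value by $2u(\alpha-\beta-u)\geq0$. So if $y\in S_h$, all permutations of $y$ lie in the same component of $S_h\cap L_k$. If $y$ is not balanced, permute it so that two entries with $\alpha-\beta\geq2$ are neighbors; then the step $u=1$ strictly lowers $\sum y_i^2$. Repeating this, we reach a balanced vector without leaving $S_h$. Hence $S_h\cap L_k$ is empty if $w(k)<h$, and otherwise it is connected and contains all balanced vectors of $L_k$.

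Next let $y\in L_k$ be the balanced vector with nondecreasing entries. Adding $v_0$ raises its $q$ smallest entries by $1$, so the result is a balanced vector of $L_{k+1}$. Thus $S_h\cap L_k$ and $S_h\cap L_{k+1}$ are joined by an edge whenever both are nonempty. As no edge changes $k$ by more than $1$, this proves the bijection. It clearly respects inclusions, and the statement about $J$ follows from \eqref{eq:K}.
\end{proof}

Thus the stem vertex of degree $b$, when it exists, is the maximal interval of $\{w\geq b\}$ that is symmetric about $c$, and $H(b)$ is the maximum of $w$ on this interval.

\subsection{Computations for $X_n$}
\label{sec:X}
We begin with a known case \cite{St17}, \cite{DS19}, which is used only in Theorem~\ref{cobordism}. Here $N=8n+4$ and $q=4n+1<N/2$. Since $p$ and $q$ are odd, $cq\equiv N/2\pmod N$. So $w(c)=0$ and $w(c\pm1)=(q^2-1)/N=2n$. Moreover $w\leq N/4=2n+1$, and hence $\max w=2n$. Therefore $b_{\max}=0$ and $H(b)=2n$ for all $b\leq0$. The monotone subroot of $X_n$ is $M(2n,0)$.

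\subsection{Computations for $Y_n$ and $Z_n$}
We treat the two families together by setting
\[
(s,\epsilon)=(3n+1,\,1)\ \text{ for } Y_n,\qquad (s,\epsilon)=(3n+2,\,-1)\ \text{ for } Z_n.
\]
In both cases
\[
N=3s,\qquad q=s+\epsilon,\qquad s\equiv\epsilon\pmod 3,\qquad c=(3n-2)s+s/2.
\]
We translate the variable and put $W(j)=w\bigl((3n-2)s+j\bigr)$. The reflection becomes $j\mapsto s-j$.

\begin{lemma}
\label{values}
For $0\leq j\leq s$, we have
\[
W(j)=\begin{cases}
2j/3, & j\equiv0\pmod3,\\
2(s-j)/3, & j\equiv s\pmod3,\\
0, & j\equiv-s\pmod3.
\end{cases}
\]
Moreover, the maximum of $W$ on $\Z$ is $W(3n)=2n$.
\end{lemma}

\begin{proof}
Let $k=(3n-2)s+j$ and $t=k-c=j-s/2$. Choose $\eta\in\{1,-1,0\}$ with $\eta\equiv\epsilon k\pmod3$. As $\epsilon k\equiv1+\epsilon j\pmod 3$, the values $\eta=1,-1,0$ correspond to the three cases of the statement, in that order. Since $c$ is an odd multiple of $N/2$,
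\[
\epsilon(kq-N/2)\equiv\epsilon ks+k-c\equiv\eta s+t\pmod N.
\]
If $0\leq j\leq s$, then $|t|\leq s/2$, so $|\eta s+t|\leq N/2$ and \eqref{eq:w} reads
\[
W(j)=\frac{(\eta s+t)^2-t^2}{3s}=\frac{\eta^2s+\eta(2j-s)}{3}.
\]
This is the claimed formula, and its values are at most $2s/3$. For all other $j$ we have $|t|>s/2$, and \eqref{eq:w} gives
\[
W(j)\leq\frac{(3s/2)^2-(s/2)^2}{3s}=\frac{2s}{3}.
\]
Since $W$ takes even values and $2s/3<2n+2$, we conclude that $W\leq2n=W(3n)$.
\end{proof}

For example, the values $W(0),\dots,W(s)$ are $0,4,0,2,2,0,4,0$ for $Y_2$, and $0,0,4,2,0,2,4,0,0$ for $Z_2$. We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{values}, $W$ is nonnegative on the symmetric interval $[0,s]$ and attains its maximum $2n$ there. By Proposition~\ref{root}, $b_{\max}\geq0$ and $H(b)=2n$ for all $b\leq0$. It remains to examine the stem in positive degrees. Every interval symmetric about $s/2$ contains the integers nearest to $s/2$, so we look at these.

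Suppose that $s$ is even, which is the case for $Y_n$ with $n$ odd and for $Z_n$ with $n$ even. Then $s/2\equiv-s\pmod3$, so $W(s/2)=0$. Hence $b_{\max}=0$ and $M=M(2n,0)$.

Suppose that $s$ is odd. Then $s=6m+\epsilon$, where $m=n/2$ for $Y_n$ and $m=(n+1)/2$ for $Z_n$. The four integers nearest to $s/2$ are $3m-\epsilon$, $3m$, $3m+\epsilon$ and $3m+2\epsilon$. They lie in $[0,s]$, and the values of $W$ at them are
\[
0,\quad 2m,\quad 2m,\quad 0.
\]
Hence $b_{\max}=2m$, and $H(b)=2m$ for $0<b\leq2m$. If $m<n$, this gives $M=M(2n,0;2m,2m)$. The only other case is $Z_1$, where $m=n=1$ and $M=M(2,2)$.

Finally we apply Theorem~\ref{conn}. The module $\mathbb H^-(M(2,2))$ is free. The module $\mathbb H^-(M(2n,0))$ is generated by two leaves $\lambda,\lambda'$ in grading $2n-2$, with the single relation $U^n(\lambda+\lambda')=0$. Its torsion submodule is $\F_{(2n-2)}(n)$. Passing to $M(2n,0;2m,2m)$ adds a generator $\mu$ in grading $2m-2$ and the relation $U^m(\mu+U^{n-m}\lambda)=0$. This adds the direct summand $\F_{(2m-2)}(m)$ and completes Table~\ref{tab:main}.
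\end{proof}

\begin{proof}[Proof of Theorem~\ref{cobordism}]
By Theorem~\ref{lattice} and the computations above, $d(X_n)=d(Y_n)=d(Z_n)=2n$. Consider the homomorphism
\[
\Phi=(d/2,f_2,f_3,\dots)\colon\Theta^3_\Z\to\bigoplus_{k\geq1}\Z.
\]
We use $d/2$ in place of $f_1$ because every $f_k$ vanishes on $Z_1$. By Theorems~\ref{main} and~\ref{homs}, both $\Phi(Y_n)$ and $\Phi(Z_n)$ have $n$-th coordinate $1$ and all later coordinates $0$. So $\Phi$ maps each of the two families to a basis of its target. Each family is therefore a basis of a direct complement of $\ker\Phi$.

The $d$-invariant separates manifolds with different indices $n$. For a fixed $n$, the spheres $X_n$, $Y_n$ and $Z_n$ have the same $p$, and their products $qr$ are
\[
16n^2+16n+3\;\leq\;18n^2+15n+2\;<\;18n^2+21n+5.
\]
Equality holds only for $n=1$, so Theorem~\ref{furuta} finishes the proof.
\end{proof}

\end{document}
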